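\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\gF}{{\mathfrak{F}}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\let\geq\geqslant
\let\leq\leqslant

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Resolvent Identity and Spectral Shift Functions]{A Resolvent Identity
Applied to Trace Ideal Bounds and Continuity of Spectral Shift Functions}
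\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$, $B$ be self-adjoint operators in a Hilbert space $\cH$, let $m\in\bbN$
be odd, and put $T(a)=(A-iaI_{\cH})^{-m}-(B-iaI_{\cH})^{-m}$. Carey, Gesztesy,
Levitina, Nichols, Potapov, and Sukochev showed, by means of double operator
integrals, that the operators $T(a)$ control the size and the convergence of
$f(A)-f(B)$ in $\cB_p(\cH)$, $p\in[1,\infty)$, for all $f$ in Yafaev's class
$\gF_m(\bbR)$. They deduced a continuity theorem for spectral shift functions.

We give short, elementary proofs of these results. The key is an explicit,
strictly increasing polynomial which is a linear combination of the powers
$(\lambda\pm i/m)^m$ and $(\lambda\pm im)^m$. It leads to a four-term resolvent
identity, after which one only has to sum a Fourier series. The hypotheses on
$T(a)$ are needed only at $a=1/m$ and $a=m$.
\end{abstract}

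\maketitle

\section{Introduction} \label{s1}

This note contains elementary proofs of the principal results of Carey, Gesztesy,
Levitina, Nichols, Potapov, and Sukochev \cite{CGLNPS16}. Throughout, $m\in\bbN$
is odd. The relevant class of functions, $\gF_m(\bbR)$, goes back to Yafaev
\cite{Ya05}. It consists of all $f\in C^2(\bbR)$ for which one can find
$\varepsilon>0$ and $f_0\in\bbC$ with
\begin{equation}\label{1.1}
\big(d^{\ell}/d\lambda^{\ell}\big)\big[f(\lambda)-f_0\lambda^{-m}\big]
\underset{|\lambda|\to\infty}{=}O\big(|\lambda|^{-\ell-m-\varepsilon}\big),
\quad \ell=0,1,2.
\end{equation}
For self-adjoint operators $A$, $B$ in a complex, separable Hilbert space $\cH$
we abbreviate
\begin{equation}\label{1.2}
T(a):=(A-iaI_{\cH})^{-m}-(B-iaI_{\cH})^{-m},\quad a\in\bbR\backslash\{0\},
\end{equation}
and we write $T_n(a)$ for the same expression formed with a pair $A_n$, $B_n$.

Let $f\in\gF_m(\bbR)$ and $p\in[1,\infty)$. The first result has two parts. One
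is the bound
\begin{equation}\label{1.3}
\|f(A)-f(B)\|_{\cB_p(\cH)}\leq
C(f,m)\big(\|T(1/m)\|_{\cB_p(\cH)}+\|T(m)\|_{\cB_p(\cH)}\big).
\end{equation}
The other says that
\begin{equation}\label{1.4}
\lim_{n\to\infty}\big\|[f(A_n)-f(B_n)]-[f(A)-f(B)]\big\|_{\cB_p(\cH)}=0
\end{equation}
whenever $A_n\to A$ and $B_n\to B$ in the strong resolvent sense and
$T_n(a)\to T(a)$ in $\cB_p(\cH)$ for $a\in\{1/m,m\}$. These statements contain
\cite[eq.~(1.6)]{CGLNPS16}, where the two values of $a$ are not explicit, and
\cite[Theorem~3.7]{CGLNPS16}, where convergence of $T_n(a)$ is assumed for all
$a\neq0$.

The second result, \cite[Theorem~4.7]{CGLNPS16}, concerns paths
$\{B_\tau\}_{\tau\in[0,1]}$ along which the operators
$(B_\tau-zI_{\cH})^{-m}-(A_0-zI_{\cH})^{-m}$ vary continuously in $\cB_1(\cH)$.
It asserts that each choice of the spectral shift function
$\xi(\,\cdot\,;B_0,A_0)$ extends in exactly one way to a continuous map
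\begin{equation}\label{1.5}
[0,1]\ni\tau\mapsto\xi(\,\cdot\,;B_\tau,A_0)\in
L^1\big(\bbR;(|\nu|^{m+1}+1)^{-1}d\nu\big).
\end{equation}

The difficulty in both results is that $\lambda\mapsto(\lambda-ia)^{-m}$ is not
injective on $\bbR$ when $m\geq3$. Yafaev \cite[Sect.~3]{Ya05} overcame it by
separating bounded and large $\lambda$ with a cutoff, and by estimating, region
by region, the kernels of two double operator integrals. The proof of \eqref{1.4}
in \cite{CGLNPS16} combines his estimates with boundedness and convergence
theorems for such integrals due to Birman and Solomyak. This is the only proof
for general odd $m$ that we know of, and it is in this form that the results are
used in later work on the Witten index \cite[Sect.~2]{CLPS21}.

Our argument starts from the observation that a \emph{linear combination} $\psi$
of the powers $(\lambda-ia)^m$ can be real and strictly increasing. The resolvent
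difference of $\psi(A)$ and $\psi(B)$ is then a finite sum of the operators
$T(a)$, multiplied by bounded functions of $A$ on the left and of $B$ on the
right. No cutoffs, kernel estimates, or double operator integrals are required.

This observation (Lemmas~\ref{l2.1} and \ref{l2.2}) is the contribution of the
present note; the remaining ideas are known. The use of an increasing change of
variable of growth $\lambda^m$, and of one small and one large value of $a$, is
due to Yafaev \cite{Ya05}. Lemma~\ref{l2.2} extends the familiar formula relating
resolvent differences at two points (cf.\ \cite[p.~178]{We80}). Treating
functions of Cayley transforms by Fourier series is classical (cf.\ \cite{Kr62},
\cite[Ch.~8]{Ya92}, \cite[Sect.~1.1]{AP16}). Our passage to the limit follows the
pattern used by Gesztesy and Nichols \cite[Theorem~3.5]{GN15} for $m=1$ and
$f\in C_0^\infty(\bbR)$. The case $m=1$ of \eqref{1.5} is
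\cite[Lemma~8.7.5]{Ya92}; we include the short argument for it rather than quote
it.

We prove \eqref{1.3} in Section~\ref{s2} and \eqref{1.4} in Section~\ref{s3}.
Besides the spectral theorem and basic properties of $\cB_p(\cH)$, these sections
use two textbook facts, the Hausdorff--Young inequality and the continuity of the
functional calculus under strong resolvent convergence. Section~\ref{s4} derives
\eqref{1.5} from \eqref{1.3} and Krein's existence theorem for the spectral shift
function. We do not discuss the supplementary statements in \cite{CGLNPS16} on
Lipschitz and Besov classes.

A word on notation. We write $\cB(\cH)$ for the bounded operators on $\cH$,
$\cB_p(\cH)$ for the Schatten--von Neumann ideals, and $C_b(\bbR)$ for the
bounded continuous functions on $\bbR$. The scalar product is linear in its
second argument. The Cayley transform is
\begin{equation}\label{1.6}
\gamma(\mu):=\frac{\mu-i}{\mu+i}=1-\frac{2i}{\mu+i}=e^{i(\pi+2\arctan\mu)},
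\quad\mu\in\bbR.
\end{equation}

\section{Norm Bounds via a Resolvent Identity} \label{s2}

In this section we establish \eqref{1.3}. Put
\begin{equation}\label{2.1}
a_1=-a_3=1/m,\quad a_2=-a_4=m,\quad c_1=c_3=1/2,\quad c_2=c_4=(i/m)^{m-1}/2.
\end{equation}
Since $m$ is odd, the $c_j$ are real, and so is the polynomial
\begin{equation}\label{2.2}
\psi(\lambda):=\sum_{j=1}^4c_j(\lambda-ia_j)^m
=\Re\big[(\lambda-i/m)^m+(i/m)^{m-1}(\lambda-im)^m\big],\quad\lambda\in\bbR.
\end{equation}
For example, $\psi(\lambda)=(8/9)(\lambda^3+3\lambda)$ if $m=3$.

\begin{lemma}\label{l2.1}
The polynomial $\psi$ has degree $m$, and $\psi'>0$ on $\bbR$.
\end{lemma}
\begin{proof}
By the binomial theorem,
\begin{align}
\begin{split}
\psi'(\lambda)/m&=\Re\big[(\lambda-i/m)^{m-1}+(1+i\lambda/m)^{m-1}\big]\\
&=\sum_{\substack{0\leq k\leq m-1\\ k\text{ even}}}
\binom{m-1}{k}(i/m)^k\big(\lambda^{m-1-k}+\lambda^k\big).
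\end{split}
\end{align}
All exponents are even, so $(\lambda^{m-1-k}-1)(\lambda^k-1)\geq0$, and hence
$0\leq\lambda^{m-1-k}+\lambda^k\leq\lambda^{m-1}+1$. Separating the term $k=0$
and using $\binom{m-1}{k}m^{-k}\leq1/k!$ in the others gives
\begin{equation}
\psi'(\lambda)/m\geq\Big(1-\frac1{2!}-\frac1{4!}-\cdots\Big)
\big(\lambda^{m-1}+1\big)=(2-\cosh1)\big(\lambda^{m-1}+1\big).
\end{equation}
As $\cosh1<2$ and $\deg\psi\leq m$, both claims follow.
\end{proof}

By Lemma~\ref{l2.1}, the functions
\begin{equation}\label{2.5}
u(\lambda):=\gamma(\psi(\lambda)),\quad
w_j(\lambda):=\frac{(\lambda-ia_j)^m}{\psi(\lambda)+i},\quad1\leq j\leq4,
\end{equation}
belong to $C_b(\bbR)$, and $|u|=1$.

\begin{lemma}\label{l2.2}
For any self-adjoint operators $A$, $B$ in $\cH$,
\begin{equation}\label{2.6}
u(A)-u(B)=-2i\sum_{j=1}^4c_j\,w_j(A)\,T(a_j)\,w_j(B).
\end{equation}
\end{lemma}
\begin{proof}
Let $r=(\psi+i)^{-1}$. Then $w_j(\lambda)(\lambda-ia_j)^{-m}=r(\lambda)$, and
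\eqref{2.2} shows that $\sum_jc_jw_j=\psi r=1-ir$. The bounded functional
calculus therefore yields
\begin{align}
\sum_{j=1}^4c_jw_j(A)T(a_j)w_j(B)
&=\sum_{j=1}^4c_j\big[r(A)w_j(B)-w_j(A)r(B)\big]\notag\\
&=r(A)[I_{\cH}-ir(B)]-[I_{\cH}-ir(A)]r(B)\\
&=r(A)-r(B).\notag
\end{align}
It remains to note that $u=1-2ir$.
\end{proof}

Next we expand $f$ in powers of $u$. We use the Hausdorff--Young inequality
\cite[Ch.~XII, \S2]{Zy59}: if $q\in(1,2]$, the Fourier coefficients of a function
in $L^q((0,2\pi))$ belong to $\ell^{q/(q-1)}(\bbZ)$.

\begin{lemma}\label{l2.3}
Every $f\in\gF_m(\bbR)$ has an expansion
\begin{equation}\label{2.8}
f(\lambda)=\sum_{k\in\bbZ}g_k\,u(\lambda)^k,\quad\lambda\in\bbR,
\quad\text{with}\quad\sum_{k\in\bbZ}|k|\,|g_k|<\infty.
\end{equation}
\end{lemma}
\begin{proof}
We may take $\varepsilon\leq1$ in \eqref{1.1}. The substitution
$\theta=\pi+2\arctan\psi(\lambda)$ maps $\bbR$ diffeomorphically onto $(0,2\pi)$,
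and $u(\lambda)=e^{i\theta}$. Set
\begin{equation}
g(\theta):=f(\lambda),\quad
\rho(\lambda):=\frac{d\lambda}{d\theta}=\frac{\psi(\lambda)^2+1}{2\psi'(\lambda)},
\quad F:=\rho f',
\end{equation}
so that $g'(\theta)=F(\lambda)$ and $g''(\theta)=\rho(\lambda)F'(\lambda)$. For
$\lambda\neq0$ write
\begin{equation}
F(\lambda)=\big[\lambda^{-m-1}\rho(\lambda)\big]\big[\lambda^{m+1}f'(\lambda)\big].
\end{equation}
The first factor is a rational function which is regular at infinity, so its
derivative is $O(\lambda^{-2})$. By \eqref{1.1}, the second factor tends to
$-mf_0$ as $|\lambda|\to\infty$, and its derivative is
$O(|\lambda|^{-1-\varepsilon})$. Thus $F$, like $f$, has the same finite limit at
$+\infty$ and $-\infty$, and $F'(\lambda)=O(|\lambda|^{-1-\varepsilon})$. For
$q=1+\varepsilon/m\in(1,2]$ it follows that
\begin{equation}
\int_0^{2\pi}|g''(\theta)|^q\,d\theta
=\int_{\bbR}\rho(\lambda)^{q-1}|F'(\lambda)|^q\,d\lambda<\infty,
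\end{equation}
because $(m+1)(q-1)-(1+\varepsilon)q=-1-\varepsilon^2/m<-1$.

Let $g_k$ be the Fourier coefficients of $g$. Each of $g$, $g'$ has equal limits
at $0$ and $2\pi$, so two integrations by parts show that the Fourier
coefficients of $g''$ are $-k^2g_k$. Hence $\{k^2g_k\}\in\ell^{q/(q-1)}$. Since
$\{1/k\}_{k\neq0}\in\ell^q$, H\"older's inequality gives
$\sum_k|k|\,|g_k|<\infty$. In particular, the continuous function $g$ is the sum
of its Fourier series, which is \eqref{2.8}.
\end{proof}

\begin{theorem}\label{t2.4}
For each $f\in\gF_m(\bbR)$ there is a constant $C(f,m)$ with the following
property. If $A$, $B$ are self-adjoint in $\cH$, $p\in[1,\infty)$, and
$T(1/m),T(m)\in\cB_p(\cH)$, then $[f(A)-f(B)]\in\cB_p(\cH)$ and \eqref{1.3}
holds. The same is true with $\cB(\cH)$ in place of $\cB_p(\cH)$.
\end{theorem}
\begin{proof}
Let $\|\cdot\|$ be the norm in question, and consider the unitary operators
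$U=u(A)$, $V=u(B)$. Since $T(-a)=T(a)^*$ and $|c_j|\leq1/2$, Lemma~\ref{l2.2}
gives
\begin{equation}\label{2.12}
\|U-V\|\leq2\max_{1\leq j\leq4}\|w_j\|_{L^\infty(\bbR)}^2\,
\big(\|T(1/m)\|+\|T(m)\|\big).
\end{equation}
The identities
\begin{equation}\label{2.13}
U^k-V^k=\sum_{\ell=0}^{k-1}U^\ell(U-V)V^{k-1-\ell},\quad
U^{-k}-V^{-k}=\big(U^k-V^k\big)^*,\quad k\in\bbN,
\end{equation}
imply $\|U^k-V^k\|\leq|k|\,\|U-V\|$ for all $k\in\bbZ$. As \eqref{2.8} converges
uniformly,
\begin{equation}\label{2.14}
f(A)-f(B)=\sum_{k\in\bbZ}g_k\big(U^k-V^k\big).
\end{equation}
This series converges absolutely with respect to $\|\cdot\|$, and its sum has
norm at most $\|U-V\|\sum_k|k|\,|g_k|$. Now apply \eqref{2.12}.
\end{proof}

\begin{remark}\label{r2.5}
For $m\geq3$ no single value of $a$ can replace the two values in \eqref{1.3}.
Indeed, if $t=a\tan(\pi/m)$, both numbers $(\pm t-ia)^m$ equal
$(ia/\cos(\pi/m))^m$. Thus $A=-B=tI_{\cH}$ gives $T(a)=0$, although
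$f(A)\neq f(B)$ for suitable $f\in C_0^\infty(\bbR)$. For $m=3$ this coincidence
underlies \cite[Example~4.2]{CGLNPS16}. \hfill$\diamond$
\end{remark}

\section{Passage to the Limit} \label{s3}

We now obtain \eqref{1.4} by letting $n\to\infty$ in the formulas \eqref{2.6},
\eqref{2.13}, and \eqref{2.14}, in this order.

\begin{hypothesis}\label{h3.1}
Let $p\in[1,\infty)$, and let $A$, $B$, $A_n$, $B_n$, $n\in\bbN$, be self-adjoint
in $\cH$. \\
$(i)$ At some point $z_0\in\bbC\backslash\bbR$, the resolvents of $A_n$ and $B_n$
converge strongly to those of $A$ and $B$, respectively. \\
$(ii)$ For $a\in\{1/m,m\}$, the operators $T_n(a)$, $T(a)$ lie in $\cB_p(\cH)$,
and $T_n(a)\to T(a)$ in $\cB_p(\cH)$.
\end{hypothesis}

By \cite[Theorems~VIII.19\,(b), VIII.20\,(b)]{RS80}, item $(i)$ implies that
$v(A_n)\to v(A)$ and $v(B_n)\to v(B)$ strongly for every $v\in C_b(\bbR)$. This
has the following standard consequence (cf.\ \cite{Gr73},
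\cite[Lemma~3.4]{GN15}).

\begin{lemma}\label{l3.2}
Assume Hypothesis~\ref{h3.1}\,$(i)$. If $v,w\in C_b(\bbR)$ and $S_n\to S$ in
$\cB_p(\cH)$, then $v(A_n)S_nw(B_n)\to v(A)Sw(B)$ in $\cB_p(\cH)$.
\end{lemma}
\begin{proof}
The maps $X\mapsto v(A_n)Xw(B_n)$ are uniformly bounded on $\cB_p(\cH)$, and the
finite-rank operators are dense there. So it suffices to treat
$S_n=S=(x,\,\cdot\,)_{\cH}\,y$ with $x,y\in\cH$. In this case
$v(A_n)Sw(B_n)=(\overline w(B_n)x,\,\cdot\,)_{\cH}\,v(A_n)y$, and the claim
follows from $\overline w(B_n)x\to\overline w(B)x$ and $v(A_n)y\to v(A)y$.
\end{proof}

\begin{theorem}\label{t3.3}
Under Hypothesis~\ref{h3.1}, relation \eqref{1.4} holds for all
$f\in\gF_m(\bbR)$.
\end{theorem}
\begin{proof}
Put $U_n=u(A_n)$, $V_n=u(B_n)$, $U=u(A)$, $V=u(B)$. Taking adjoints, one has
$T_n(a_j)\to T(a_j)$ in $\cB_p(\cH)$ for all four values of $j$. By \eqref{2.6}
and Lemma~\ref{l3.2}, $U_n-V_n\to U-V$ in $\cB_p(\cH)$. In particular,
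$M:=\sup_n\|U_n-V_n\|_{\cB_p(\cH)}$ is finite. By \eqref{2.13} and
Lemma~\ref{l3.2}, the numbers
\begin{equation}
d_{n,k}:=\big\|\big[U_n^k-V_n^k\big]-\big[U^k-V^k\big]\big\|_{\cB_p(\cH)}
\leq2M|k|
\end{equation}
tend to $0$ as $n\to\infty$ for each $k\in\bbZ$. By \eqref{2.14}, the norm in
\eqref{1.4} is at most $\sum_k|g_k|\,d_{n,k}$. Since $\sum_k|k|\,|g_k|<\infty$,
this sum tends to $0$ by dominated convergence.
\end{proof}

\section{Continuity of Spectral Shift Functions Along Paths} \label{s4}

We turn to \eqref{1.5}, beginning with the theorem by which spectral shift
functions are defined. Let $\cX$ be the Banach space of real-valued functions in
$L^1((0,2\pi))$, and regard $\bbZ$ as a subgroup of $\cX$ consisting of constant
functions.

\begin{theorem}[Krein \cite{Kr62}; see also \cite{BY93}, {\cite[Sect.~8.5]{Ya92}}]
\label{t4.1}
Let $U$, $V$ be unitary in $\cH$ with $[U-V]\in\cB_1(\cH)$. Then there exists
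$\eta\in\cX$ with $\|\eta\|_{\cX}\leq(\pi/2)\|U-V\|_{\cB_1(\cH)}$ such that
\begin{align}
\tr\big(U^k-V^k\big)&=ik\int_0^{2\pi}e^{ik\theta}\eta(\theta)\,d\theta,
\quad k\in\bbZ,\label{4.1}\\
\det\big(UV^{-1}\big)&=\exp\bigg(i\int_0^{2\pi}\eta(\theta)\,d\theta\bigg).
\label{4.2}
\end{align}
\end{theorem}

Denote by $\Xi(U,V)$ the set of all $\eta\in\cX$ satisfying \eqref{4.1} and
\eqref{4.2}. The first condition determines $\eta$ up to a constant, and the
second determines its mean value up to an integer. Thus $\Xi(U,V)$ is an element
of $\cX/\bbZ$. If $S_1$, $S_0$ are self-adjoint with trace class resolvent
difference, the spectral shift functions of $(S_1,S_0)$ are
\begin{equation}\label{4.3}
\xi(\mu;S_1,S_0)=\eta(\pi+2\arctan\mu),\quad\eta\in\Xi(\gamma(S_1),\gamma(S_0)).
\end{equation}
This is the usual normalization by the perturbation determinant, which leaves
only an integer constant free (cf.\ \cite[Sect.~8.7]{Ya92},
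\cite[Sect.~2]{Ya05}). The uniqueness assertion below refers to it.

\begin{hypothesis}\label{h4.2}
$(i)$ The operators $A_0$ and $B_\tau$, $\tau\in[0,1]$, are self-adjoint in
$\cH$, and for $z\in\{i/m,im\}$,
\begin{equation}
\tau\mapsto(B_\tau-zI_{\cH})^{-m}-(A_0-zI_{\cH})^{-m}
\end{equation}
is a continuous map from $[0,1]$ to $\cB_1(\cH)$. \\
$(ii)$ The function $\varphi\in C^2(\bbR)$ is real-valued, $\varphi'>0$ on
$\bbR$, and $\varphi(\lambda)=\lambda^m$ for all sufficiently large $|\lambda|$.
\end{hypothesis}

The assumptions of \cite[Theorem~4.7]{CGLNPS16} amount to Hypothesis~\ref{h4.2}
with item $(i)$ required for all $z\in\bbC\backslash\bbR$.

\begin{theorem}\label{t4.3}
Under Hypothesis~\ref{h4.2}, each pair $(\varphi(B_\tau),\varphi(A_0))$ has trace
class resolvent difference. Given a spectral shift function $\xi_0$ of
$(\varphi(B_0),\varphi(A_0))$, exactly one family of spectral shift functions
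$\xi(\,\cdot\,;\varphi(B_\tau),\varphi(A_0))$, $\tau\in[0,1]$, starts at $\xi_0$
and is continuous in $L^1(\bbR;(\mu^2+1)^{-1}d\mu)$. For this family, the
functions
\begin{equation}\label{4.5}
\xi(\nu;B_\tau,A_0):=\xi(\varphi(\nu);\varphi(B_\tau),\varphi(A_0))
\end{equation}
form a continuous path in $L^1\big(\bbR;(|\nu|^{m+1}+1)^{-1}d\nu\big)$.
\end{theorem}
\begin{proof}
Put $U_\tau=\gamma(\varphi(B_\tau))$ and $V=\gamma(\varphi(A_0))$. The function
$(\varphi+i)^{-1}$ satisfies \eqref{1.1} with $f_0=1$ and $\varepsilon=m$.
Applying Theorem~\ref{t2.4} to it, for the pairs $(B_\tau,A_0)$ and
$(B_\tau,B_\sigma)$, one finds that $[U_\tau-V]\in\cB_1(\cH)$ and that
$\|U_\tau-U_\sigma\|_{\cB_1(\cH)}\to0$ as $\sigma\to\tau$.

Traces add and determinants multiply, so
$\Xi(U_\tau,V)-\Xi(U_\sigma,V)=\Xi(U_\tau,U_\sigma)$ in $\cX/\bbZ$. By
Theorem~\ref{t4.1}, this coset contains an element of norm at most
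$(\pi/2)\|U_\tau-U_\sigma\|_{\cB_1(\cH)}$. Hence $\tau\mapsto\Xi(U_\tau,V)$ is a
continuous path in $\cX/\bbZ$. Since $\bbZ$ is a discrete subgroup of $\cX$, the
quotient map $\cX\to\cX/\bbZ$ is a covering. The path therefore has exactly one
continuous lift to $\cX$ with a prescribed initial point in $\Xi(U_0,V)$.

It remains to change variables. If $\eta\in\cX$ and
$\xi(\mu)=\eta(\pi+2\arctan\mu)$, then
\begin{equation}
\frac12\|\eta\|_{\cX}=\int_{\bbR}\frac{|\xi(\mu)|}{\mu^2+1}\,d\mu
=\int_{\bbR}|\xi(\varphi(\nu))|\,\frac{\varphi'(\nu)}{\varphi(\nu)^2+1}\,d\nu.
\end{equation}
The ratio of the last weight to $(|\nu|^{m+1}+1)^{-1}$ is continuous, positive,
and tends to $m$ as $|\nu|\to\infty$, so it lies between two positive constants.
Thus continuity in $\cX$ is equivalent to continuity in each of the two weighted
spaces.
\end{proof}

The consequence singled out in \cite[Corollary~4.9]{CGLNPS16} is now immediate.

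\begin{corollary}\label{c4.4}
Let $\xi(\,\cdot\,;B_\tau,A_0)$ be as in Theorem~\ref{t4.3}, and let
$h\in L^\infty(\bbR)$. Then
\begin{equation}
\lim_{\tau\to0^+}\big\|[\xi(\,\cdot\,;B_\tau,A_0)-\xi(\,\cdot\,;B_0,A_0)]h
\big\|_{L^1(\bbR;(|\nu|^{m+1}+1)^{-1}d\nu)}=0.
\end{equation}
If, in addition, $(|\nu|^{m+1}+1)h(\nu)$ is essentially bounded, then
\begin{equation}
\lim_{\tau\to0^+}\int_{\bbR}\xi(\nu;B_\tau,A_0)h(\nu)\,d\nu
=\int_{\bbR}\xi(\nu;B_0,A_0)h(\nu)\,d\nu.
\end{equation}
\end{corollary}
\begin{proof}
On the weighted $L^1$-space, multiplication by $h$ is a bounded operator. Under
the additional assumption, integration against $h(\nu)\,d\nu$ is a bounded
functional.
\end{proof}

\end{document}
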